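\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\from}{\colon}
\newcommand{\demph}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\such}{\mathrel{|}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\psub}[1]{\mathbin{+_{#1}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Convex sets and the algebras of the Giry monad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
An algebra for the Giry monad is a measurable space in which every probability measure has been assigned a barycentre. We determine the standard Borel algebras whose underlying convex space is a convex set: their barycentres are ordinary integrals in the Hilbert cube, taken modulo the null sequences of a transfinitely iterated upper limit. Arbitrarily long countable iterations are needed, and the category of standard Borel algebras has no cogenerator. We then show that the classical form of such a theorem, in which barycentres are weak integrals in a locally convex space, is independent of ZFC.
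\end{abstract}

\section{Introduction}

A probability measure on a bounded convex subset of $\reals^n$ has a barycentre. An algebra for the Giry monad \cite{giry} is what remains of this situation when the vector space is taken away. It is a measurable space with a measurable rule for averaging, under which a point mass averages to its point and a mixture may be averaged in two stages.

One would like to know whether the vector space can be put back, so that every such rule is integration in disguise. Avery \cite{avery} showed that the Giry monad is the codensity monad of a category of countably many convex sets, so a few familiar algebras determine the monad. We ask how far familiar algebras account for all the others.

For several related monads the answer is known. An algebra for the monad of finitely supported measures embeds in a vector space exactly when it satisfies a cancellation law, by a theorem of Stone \cite{stone}. \'Swirszcz \cite{swirszcz} identified the algebras of the Radon monad with the compact convex subsets of locally convex spaces, and Fritz and Perrone \cite{fritzPerrone} identified those of the Kantorovich monad with the closed convex subsets of Banach spaces. Doberkat \cite{doberkat} studied algebras on Polish spaces with a continuous structure map.

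When the structure map is only measurable, much less has been established. Sturtz has proposed descriptions in terms of convex and superconvex spaces \cite{sturtz22,sturtz24}, while Crh\'ak \cite{crhak} showed that the category of all Giry algebras has no full embedding into the category of either. We work with standard Borel spaces, the usual setting for probability theory.

Our main theorem (Theorem~\ref{thm:rep}) characterises the algebras that satisfy Stone's cancellation law. Each countable ordinal $\alpha$ gives an equivalence relation on the Hilbert cube. For $\alpha=0$ it is equality, for $\alpha=1$ it identifies sequences whose difference tends to zero, and in general the limit is iterated $\alpha$ times. Suppose that a Borel subset of the cube has the property that the mean of each probability measure on it is equivalent to exactly one of its points. Then it is a cancellative algebra, and we prove that every cancellative algebra arises in this way.

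The equivalence relations cannot be dispensed with, and the ordinals cannot be bounded. We construct a Banach space whose open unit ball is a standard Borel algebra with no non-constant measurable affine map to $\reals\cup\{\infty\}$ (Proposition~\ref{prop:trivial}); this disproves the description in \cite{sturtz24}. More generally, for \emph{every} standard Borel algebra $B$, cancellative or not, there is a non-trivial cancellative algebra with no non-constant map to $B$ (Corollary~\ref{cor:cogen}). So although the monad comes from double dualisation, no standard Borel algebra can serve as a dualising object for its algebras.

One might still hope for an embedding in a locally convex space whose functionals are only universally measurable on the algebra. We show that this is always possible if and only if medial limits exist, so the question cannot be settled in ZFC (Theorem~\ref{thm:medial}). We finish by classifying the algebras at the opposite extreme from the cancellative ones, those of combinatorial type in the sense of \cite{fritz}. We do not classify algebras of mixed type, or algebras on non-standard measurable spaces.

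The proof of the main theorem adapts the convex version of Lusin's separation argument, due to Preiss \cite{preiss73} and developed by Holick\'y \cite{holicky}; see \cite{preiss26} for a recent application to sets of measures. The iterated limits are those of Kat\v{e}tov \cite{katetov}. The closest precedent we know for Corollary~\ref{cor:cogen} is the theorem of B\"orger and Kemper \cite{borgerKemper} that totally convex spaces, with no restriction on size and no measurable structure, have no cogenerator.

\paragraph*{Conventions:}
The unit interval is $I$, and $2=\{0,1\}\subseteq I$. The Giry monad is $G$. Its unit sends $x$ to the point mass $\delta_x$, and its multiplication sends $\rho\in GGX$ to $\bar\rho=\int\pi\diff\rho(\pi)$. For a countable set $D$, subsets of $\reals^D$ such as $\ell^\infty(D)$ carry the product $\sigma$-algebra, and integrals in $\reals^D$ are taken coordinatewise. A \demph{measurable family} $(x_t)$ is a measurable map on a probability space, and its integral is written $\int x_t\diff t$. All results are theorems of ZFC.

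\section{Giry algebras}
\label{sec:alg}

In this section we define the algebras and their congruences, and work out how much cancellation is available in them.

\begin{defn}
A \demph{standard algebra} is a standard Borel space $Y$ with a measurable map $a\from GY\to Y$ such that
\[
a(\delta_y)=y \quad\text{and}\quad a(\bar\rho)=a(Ga(\rho))
\]
for $y\in Y$ and $\rho\in GGY$. For $r\in I$ put $x\psub{r}y=a(r\delta_x+(1-r)\delta_y)$. A map preserving these operations is \demph{affine}. The algebra is \demph{cancellative} if $x\psub{r}z=y\psub{r}z$ with $0<r<1$ implies $x=y$.
\end{defn}

\begin{defn}
A \demph{Borel congruence} on a standard algebra $Y$ is an equivalence relation $\approx$, Borel in $Y\times Y$, such that $a(\pi)\approx a(\pi')$ whenever $\pi,\pi'$ are the marginals of a probability measure concentrated on $\approx$.
\end{defn}

Equality is a Borel congruence. Given any Borel congruence, we extend it to finite positive measures on $Y$: write $\pi\approx\pi'$ if they have the same mass $c$, and either $c=0$ or $a(\pi/c)\approx a(\pi'/c)$. If $(\pi_t)$ and $(\pi'_t)$ are measurable families in $GY$, then
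\begin{equation}
\label{eqn:mix}
\pi_t\approx\pi'_t\text{ for all }t
\quad\Longrightarrow\quad
\int\pi_t\diff t\approx\int\pi'_t\diff t.
\end{equation}
To see this, apply the definition to the law of $(a(\pi_t),a(\pi'_t))$ and use the second algebra axiom. In particular, $\approx$ is preserved by positive scalar multiples and by countable sums of finite total mass.

For $0<r<1$, write $y\preceq_r y'$ if $y'\approx y\psub{r}c$ for some $c\in Y$. Equivalently, $\delta_{y'}\approx r\delta_y+\nu$ for some positive measure $\nu$. Write $y\preceq y'$ if this holds for some $r$, and $y\sim_r y'$ if both $y\preceq_r y'$ and $y'\preceq_r y$. These relations are invariant under $\approx$ and become weaker as $r$ decreases. Moreover $y\preceq_r y'\preceq_s y''$ implies $y\preceq_{rs}y''$.

The first two parts of the next lemma are familiar for convex spaces. The third is an Eilenberg swindle.

\begin{lem}
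\label{lem:cancel}
Let $\approx$ be a Borel congruence on a standard algebra.
\begin{enumerate}[(i)]
\item If $\pi+\kappa\approx\pi'+\kappa$, then $\pi+c\kappa\approx\pi'+c\kappa$ for every $c>0$.
\item If $w\preceq y$, $w\preceq y'$ and $y\psub{1/2}w\approx y'\psub{1/2}w$, then $y\approx y'$.
\item If $y\sim_r y'$ for every $r<1$, then $y\approx y'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replacing one copy of $\pi$ at a time gives $n\pi+\kappa\approx n\pi'+\kappa$. Take $n>1/c$, divide by $n$ and add $(c-1/n)\kappa$.

(ii) Write $\delta_y\approx r\delta_w+\nu$. By (i) we have $\delta_y+r\delta_w\approx\delta_{y'}+r\delta_w$, and adding $\nu$ gives $2\delta_y\approx\delta_y+\delta_{y'}$. By symmetry, also $2\delta_{y'}\approx\delta_y+\delta_{y'}$.

(iii) For $n\geq1$, choose positive measures $\nu_n,\nu'_n$ of mass $2^{-n}$ with
\[
\delta_y+\nu_n\approx(1+2^{-n})\delta_{y'}
\quad\text{and}\quad
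\delta_{y'}+\nu'_n\approx(1+2^{-n})\delta_y.
\]
Put $\kappa=\delta_y+\delta_{y'}$. Adding two of these relations and applying (i) gives
\[
\nu_n+\nu'_m+2^{-m}\kappa\approx2^{-n}\delta_{y'}+2^{-m}\delta_y+2^{-m}\kappa.
\]
Let $\nu=\sum_n(\nu_n+\nu'_n)$. Summing over $m\geq1$ with $n=m$, we get $\nu+\kappa\approx2\kappa$. Summing with $n=m+1$ and then adding $\nu_1$, we get
\[
\nu+\kappa\approx\tfrac12\delta_{y'}+(\delta_y+\nu_1)+\kappa\approx2\delta_{y'}+\kappa.
\]
So $2\kappa\approx2\delta_{y'}+\kappa$, and by symmetry $2\kappa\approx2\delta_y+\kappa$. Thus $w=y\psub{1/2}y'$ satisfies $y\psub{1/2}w\approx y'\psub{1/2}w$. Since $y'\preceq_r y$, the measure $2\delta_y$ is equivalent to one that dominates $r\kappa$, so $w\preceq y$. Likewise $w\preceq y'$, and (ii) applies.
\end{proof}

\begin{lem}
\label{lem:kernel}
Let $A$ be a cancellative standard algebra, let $\approx$ be the extension of equality to measures, and put $N=\{\pi-\pi'\such\pi\approx\pi'\}$. Then $N$ is a linear space of signed measures, closed in the total variation norm. For finite positive measures, $\pi-\pi'\in N$ if and only if $\pi\approx\pi'$.
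\end{lem}
\begin{proof}
Linearity is clear. If $\pi-\pi'=\nu-\nu'$ with $\nu\approx\nu'$, then $\pi+\nu'=\pi'+\nu\approx\pi'+\nu'$, so $\pi\approx\pi'$ by cancellation. Now suppose $\sigma_n\in N$ and $\sum\|\sigma_n\|<\infty$. Then $\sigma_n^+\approx\sigma_n^-$, so $\sum\sigma_n^+\approx\sum\sigma_n^-$ and $\sum\sigma_n\in N$. Hence $N$ is complete.
\end{proof}

\section{Iterated upper limits}
\label{sec:lim}

Next we introduce the equivalence relations that appear in the main theorem.

For each countable ordinal $\alpha>0$, fix $\alpha_0\leq\alpha_1\leq\cdots<\alpha$ with $\sup_n(\alpha_n+1)=\alpha$. If $\alpha=\gamma+1$, take every $\alpha_n$ to be $\gamma$.

\begin{defn}
Let $D_0$ be a one-point set and $L_0$ the identity of $\ell^\infty(D_0)=\reals$. For $\alpha>0$ let $D_\alpha=\coprod_nD_{\alpha_n}$, and define the \demph{iterated upper limit} $L_\alpha\from\ell^\infty(D_\alpha)\to\reals$ by
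\[
L_\alpha(x)=\limsup_{n\to\infty}L_{\alpha_n}(x_n),
\]
where $x_n$ is the restriction of $x$ to the $n$th summand. Write $x\equiv_\alpha y$ if $L_\alpha|x-y|=0$.
\end{defn}

Thus $D_1=\nat$, and $x\equiv_1y$ means that $x-y\in c_0$.

\begin{lem}
\label{lem:fatou}
The function $L_\alpha$ is Borel, sublinear and order-preserving. It sends a constant function to its value and preserves binary maxima. For every bounded measurable family $(x_t)$,
\[
L_\alpha\left|\int x_t\diff t\right|\leq\int L_\alpha|x_t|\diff t.
\]
\end{lem}
\begin{proof}
Each assertion follows by induction on $\alpha$, the last using Fatou's lemma for upper limits of bounded sequences.
\end{proof}

Consequently $|L_\alpha(x)-L_\alpha(y)|\leq L_\alpha|x-y|$. Also, $\equiv_\alpha$ is a Borel congruence on the cube $I^{D_\alpha}$, which is a standard algebra under integration.

\begin{lem}
\label{lem:closure}
Let $\F$ be a non-empty, uniformly bounded set of real functions on a set $Z$. Let $\F^*$ consist of all the functions
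\[
z\mapsto L_\alpha\bigl((p_d(z))_{d\in D_\alpha}\bigr)
\qquad(\alpha<\omega_1,\ p_d\in\F).
\]
Then $\F^*$ contains $\F$ and is closed under pointwise upper limits and suprema of sequences.
\end{lem}
\begin{proof}
Write $\F_\alpha$ for the functions obtained from a given $\alpha$. Then $\F_0=\F$, and for $\alpha>0$ the set $\F_\alpha$ consists of the functions $\limsup_np_n$ with $p_n\in\F_{\alpha_n}$. If $\gamma<\alpha$ then $\gamma\leq\alpha_n$ for large $n$, so $\F_\gamma\subseteq\F_\alpha$ by induction, using eventually constant sequences. Any sequence in $\F^*$ therefore lies in a single $\F_\gamma$, and its upper limit lies in $\F_{\gamma+1}$. A supremum becomes an upper limit when each term is repeated infinitely often.
\end{proof}

The following lemma is essentially due to Kat\v{e}tov \cite{katetov}; see \cite{debs} for the general theory. As usual, $\mathbf{\Sigma}^0_\xi$ is the $\xi$th additive class of the Borel hierarchy.

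\begin{lem}
\label{lem:rank}
For every countable $\xi\geq1$ there is a countable $\beta\geq1$ such that no $\mathbf{\Sigma}^0_\xi$ subset of $2^{D_\beta}$ contains $\{e\such e\equiv_\beta1\}$ and is disjoint from $\{e\such e\equiv_\beta0\}$.
\end{lem}
\begin{proof}
Let $\mathcal{B}_\beta$ be the class of sets $Q\subseteq2^\nat$ for which some continuous $e\from2^\nat\to2^{D_\beta}$ satisfies $e(\omega)\equiv_\beta1$ on $Q$ and $e(\omega)\equiv_\beta0$ off $Q$. Then $\mathcal{B}_0$ consists of the clopen sets. If $Q_n\in\mathcal{B}_{\beta_n}$ and $\chi_{Q_n}\to\chi_Q$ pointwise, then $Q\in\mathcal{B}_\beta$, by placing the corresponding maps side by side. As in the previous proof, the classes increase and their union is closed under pointwise limits of sequences. The union therefore contains every Borel set.

Choose a Borel set $Q$ that is not $\mathbf{\Sigma}^0_\xi$ (22.4 in \cite{kechris}) and $\beta\geq1$ with $Q\in\mathcal{B}_\beta$. Any separating set has $Q$ as a continuous preimage, so it is not $\mathbf{\Sigma}^0_\xi$.
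\end{proof}

\section{Review of descriptive set theory}
\label{sec:dst}

Here we collect the facts about standard Borel spaces that we need. Numbers in parentheses refer to \cite{kechris}.

Every standard Borel space $A$ has a compact metrisable topology generating its $\sigma$-algebra (15.6). The weak$^*$ topology then makes $GA$ compact and metrisable, and generates its $\sigma$-algebra (17.22, 17.24). A map between standard Borel spaces is Borel if its graph is (14.12), and a Borel injection is an isomorphism onto a Borel set (15.2).

A subset of a Polish space is \demph{analytic} if it is empty or a continuous image of $\nat^\nat$. Borel sets are analytic, and analytic sets are closed under countable unions and intersections and under Borel images and preimages (14.4).

\begin{thm}[Lusin, Novikov]
\label{thm:sep}
Let $X$ be a standard Borel space.
\begin{enumerate}[(i)]
\item Given two disjoint analytic subsets of $X$, some Borel set contains the first and is disjoint from the second.
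\item Given analytic sets $E_n\subseteq X$ with $\bigcap_nE_n=\emptyset$, there are Borel sets $W_n$ covering $X$ with $W_n\cap E_n=\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
These are 14.7 and, after taking complements, 28.5.
\end{proof}

We also need a well-known Baire category argument, of the kind used for filters by Talagrand \cite{talagrand}.

\begin{lem}
\label{lem:blocks}
Let $D$ be countably infinite and let $H$ be a Borel map from $2^D$ to a Polish space. There are $u\in2^D$ and self-maps $e\mapsto e'$ and $e\mapsto e''$ of $2^D$ such that $e'+e''=e+u$ in $\reals^D$, and $H(e')$ and $H(e'')$ are continuous functions of $e$.
\end{lem}
\begin{proof}
There are dense open sets $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ such that the restriction of $H$ to $\Gamma=\bigcap_i\Gamma_i$ is continuous (8.38). We choose a partition of $D$ into finite sets $J_i$, and the values of $u$ on them, so that every $e$ agreeing with $u$ on $J_i$ lies in $\Gamma_i$. At stage $i$, run through the finitely many possible restrictions of $e$ to $J_0\cup\dots\cup J_{i-1}$. For each one, use the fact that $\Gamma_i$ is dense and open to add finitely many points to $J_i$, with values of $u$ that force membership of $\Gamma_i$. Finally add the first unused point of $D$.

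Let $e'$ agree with $e$ on the even blocks and with $u$ on the odd blocks, and define $e''$ the other way round. Both depend continuously on $e$ and lie in $\Gamma$.
\end{proof}

\section{Barycentres via integration}
\label{sec:rep}

We are now ready to describe the cancellative algebras.

\begin{thm}
\label{thm:rep}
Let $A$ be a standard Borel space and $a\from GA\to A$ any function. The following are equivalent.
\begin{enumerate}[(i)]
\item $(A,a)$ is a cancellative algebra for the Giry monad.
\item There are a countable ordinal $\alpha$ and a Borel map $f\from A\to I^{D_\alpha}$ such that, for all $\pi\in GA$ and $x\in A$,
\[
a(\pi)=x\quad\Longleftrightarrow\quad\int_Af\diff\pi\equiv_\alpha f(x).
\]
\end{enumerate}
\end{thm}

Most of the work lies in a separation property, which we establish first. Let $A$ be a non-empty cancellative standard algebra, with $N$ as in Lemma~\ref{lem:kernel}. Give $A$ any compact metrisable topology generating its $\sigma$-algebra. For $z=(\pi,\pi')$ in $Z=GA\times GA$, write $\hat z=\pi-\pi'$ and $\hat z(g)=\int g\diff\hat z$. The set
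\[
R=\{(\pi,\pi')\in Z\such a(\pi)=a(\pi')\}=\{z\in Z\such\hat z\in N\}
\]
is Borel. Let $\F$ be the set of functions $z\mapsto\hat z(g)$ with $g\from A\to[-1,1]$ continuous.

\begin{prop}
\label{prop:sep}
Let $\epsilon>0$, and let $W\subseteq Z$ be an analytic set such that $\dist(\hat w,N)>\epsilon$ in total variation for all $w\in W$. Then some $p\in\F^*$ satisfies $p\leq0$ on $R$ and $p\geq\epsilon$ on $W$.
\end{prop}
\begin{proof}
We may assume that $W$ is non-empty. Fix $\eta>0$, and call a pair $(C,C')$ of subsets of $Z$ \emph{separated} if some $p\in\F^*$ has $p\leq\eta$ on $C$ and $p\geq\epsilon$ on $C'$. It is enough to show that $(R,W)$ is separated, since we can then take an upper limit along $\eta=1/n$.

If $C_0\subseteq C_1\subseteq\cdots$ and each $(C_n,C'_m)$ is separated by a function $p_{nm}$, then $(\bigcup_nC_n,\bigcup_mC'_m)$ is separated by
\[
\limsup_n\,\sup_m\,p_{nm},
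\]
which belongs to $\F^*$ by Lemma~\ref{lem:closure}.

Choose continuous surjections $\phi\from\nat^\nat\to R$ and $\psi\from\nat^\nat\to W$. For $s\in\nat^k$, put
\[
R_s=\{\phi(\tau)\such\tau_i\leq s_i\text{ for }i<k\},\qquad
W_s=\{\psi(\tau)\such\tau_i=s_i\text{ for }i<k\}.
\]
As $s'$ runs through the one-term extensions of $s$, the sets $R_{s'}$ increase to $R_s$ and the sets $W_{s'}$ have union $W_s$. So if $(R,W)$ is not separated, we can recursively choose $\gamma,\theta\in\nat^\nat$ such that $(R_{\gamma|k},W_{\theta|k})$ is not separated for any $k$.

Let $w=\psi(\theta)$, and let $K\subseteq R$ be the compact set $\{\phi(\tau)\such\tau\leq\gamma\}$. The set
\[
M=\left\{\int_K\hat z\diff\rho(z)\Bigm|\rho\text{ is a positive measure on }K\text{ of mass at most }1\right\}
\]
is convex and weak$^*$ compact, and contains $0$. By \eqref{eqn:mix}, it is contained in $N$. If $B$ is the closed unit ball of signed measures, then $(2/\eta)M+\epsilon B$ is therefore a weak$^*$ compact convex set not containing $\hat w$. The Hahn--Banach theorem gives a continuous $g$ of supremum norm $1$ with
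\[
2\geq\hat w(g)>\frac{2}{\eta}\sup_{\sigma\in M}\sigma(g)+\epsilon.
\]
Hence $\hat w(g)>\epsilon$, and $\hat z(g)<\eta$ for $z\in K$.

By continuity of $\psi$, we have $\hat z(g)>\epsilon$ on $W_{\theta|k}$ for large $k$. We also have $\hat z(g)<\eta$ on $R_{\gamma|k}$ for large $k$. Otherwise, for each $k$ the inequality would fail at some $\phi(\tau^k)$ with $\tau^k_i\leq\gamma_i$ for $i<k$; a subsequence of $(\tau^k)$ would converge to some $\tau\leq\gamma$, and the inequality would fail at $\phi(\tau)\in K$. Thus $(R_{\gamma|k},W_{\theta|k})$ is separated by a member of $\F$ for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Suppose (i) holds. The empty case is trivial, so we use the notation above. The set
\[
E_n=\{z\in Z\setminus R\such\dist(\hat z,N)<2^{-n}\}
\]
is the projection of
\[
\{(z,w,c)\in(Z\setminus R)\times R\times[0,\infty)\such\|\hat z-c\hat w\|<2^{-n}\}.
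\]
The latter set is Borel, since the norm is weak$^*$ lower semicontinuous, so $E_n$ is analytic. By Lemma~\ref{lem:kernel}, $\bigcap_nE_n=\emptyset$. Theorem~\ref{thm:sep}(ii) now covers $Z\setminus R$ by Borel sets $W_n$ on which $\dist(\hat z,N)\geq2^{-n}$.

Apply Proposition~\ref{prop:sep} to $W_n$ with $\epsilon=2^{-n-1}$, and let $p\in\F^*$ be the supremum of the resulting functions. Then $p\leq0$ on $R$ and $p>0$ off $R$. By definition of $\F^*$, there are $\alpha$ and a continuous $g\from A\to[-1,1]^{D_\alpha}$ with
\[
p(\pi,\pi')=L_\alpha\left(\int g\diff\pi-\int g\diff\pi'\right).
\]
Since $L_\alpha$ preserves maxima,
\[
L_\alpha\left|\int g\diff\pi-\int g\diff\pi'\right|=\max\bigl(p(\pi,\pi'),p(\pi',\pi)\bigr).
\]
As $R$ is symmetric, this vanishes exactly when $a(\pi)=a(\pi')$. Taking $f=(1+g)/2$ and $\pi'=\delta_x$ gives (ii).

Conversely, suppose (ii) holds. The graph of $a$ is Borel, so $a$ is measurable, and clearly $a(\delta_x)=x$. For $\rho\in GGA$, Lemma~\ref{lem:fatou} gives
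\[
f(a(Ga(\rho)))\equiv_\alpha\int f(a(\pi))\diff\rho(\pi)
\equiv_\alpha\iint f\diff\pi\diff\rho(\pi)=\int f\diff\bar\rho,
\]
so $a(\bar\rho)=a(Ga(\rho))$. Finally, $f(x\psub{r}z)\equiv_\alpha rf(x)+(1-r)f(z)$. So if $x\psub{r}z=y\psub{r}z$ with $r>0$, then $f(x)\equiv_\alpha f(y)$, whence $y=a(\delta_x)=x$.
\end{proof}

The last step shows that $f$ is injective. It therefore identifies $A$ with a Borel subset of the cube, as described in the introduction.

For an example with $\alpha=1$, let $A$ be the Borel set of purely atomic measures on $2^\nat$ of mass at most $1$, and let $f$ list the masses of the basic cylinders. The masses given to these cylinders by a signed measure tend to zero exactly when it has no atoms. So $A$ is an algebra, in which one averages a random measure and keeps the atomic part. In this algebra, the point mass at a uniformly distributed point has barycentre zero.

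\section{Algebras without affine maps}
\label{sec:cogen}

We now show that neither a single level of Theorem~\ref{thm:rep} nor any single standard algebra can replace the whole hierarchy.

Fix a countable $\beta\geq1$, and write $D=D_\beta$ and $L=L_\beta$. For $k\geq1$, define a norm on $\ell^\infty(D)$ by
\[
q_k(e)=\max\bigl(L|e|,\ 2^{-k}\|e\|_\infty\bigr).
\]
Let $V_k=\ell^\infty(D^k)$. Give $V_0=\reals$ its usual norm, and define the norm of $x\in V_k$ to be the norm in $V_{k-1}$ of $s\mapsto q_k(x(s,-))$. By induction and Lemma~\ref{lem:fatou}, this is a Borel norm, equivalent to the supremum norm, such that $|x|\leq|y|$ implies $\|x\|\leq\|y\|$, and such that
\begin{equation}
\label{eqn:jensen}
\left\|\int x_t\diff t\right\|\leq\int\|x_t\|\diff t
\end{equation}
for bounded measurable families. For $x\in V_{k-1}$ and $e\in\ell^\infty(D)$, define $x\otimes e\in V_k$ by $(s,d)\mapsto x(s)e(d)$. Then
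\begin{equation}
\label{eqn:tensor}
\|x\otimes e\|=\|x\|\,q_k(e).
\end{equation}
In particular $x\mapsto x\otimes1$ is an isometry, by which we regard $V_{k-1}$ as a subspace of $V_k$.

\begin{defn}
Let $V$ be the completion of $\bigcup_kV_k$, and let $A_\beta$ be the open unit ball of $V$.
\end{defn}

The space $V$ is not separable, so we must supply a standard Borel structure. We obtain one from non-linear retractions. The map
\[
V_k\to V_{k-1},\qquad x\mapsto\bigl(s\mapsto L(x(s,-))\bigr)
\]
is Borel and fixes $V_{k-1}$. It is $1$-Lipschitz, because $|L(e)-L(e')|\leq q_k(e-e')$. Composing these maps and extending by continuity gives $1$-Lipschitz retractions $P_k\from V\to V_k$, and
\[
\|P_kv-v\|\leq2\dist(v,V_k)\to0.
\]
Hence $v\mapsto(P_kv)_k$ is injective. Its image consists of the Cauchy sequences $(x_k)\in\prod_kV_k$ with $P_kx_{k+1}=x_k$; indeed, the limit $v$ of such a sequence has $P_kv=\lim_mP_kx_m=x_k$. This image is a Borel set, so the $\sigma$-algebra generated by the $P_k$ makes $V$ a standard Borel space.

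The inclusions $V_k\to V$ are measurable, and so is $\|v-w\|=\lim_k\|P_kv-P_kw\|$ as a function of $(v,w)$. Since the coordinates of each $P_k$ are norm-continuous, a pointwise norm limit of a sequence of measurable maps into $V$ is measurable.

\begin{prop}
\label{prop:ball}
The formula $a(\pi)=\lim_k\int P_kv\diff\pi(v)$ makes $A_\beta$ a standard algebra. Its operations $\psub{r}$ are those of $V$, so it is cancellative.
\end{prop}
\begin{proof}
For a bounded measurable family $(v_t)$ in $V$, the sequence $\int P_kv_t\diff t$ is Cauchy, by \eqref{eqn:jensen} and dominated convergence. Call its limit $\int v_t\diff t$. This depends only on the law of the family, and is the coordinatewise integral if the family lies in some $V_k$. Since the $P_k$ are $1$-Lipschitz, \eqref{eqn:jensen} gives
\begin{equation}
\label{eqn:lip}
\left\|\int v_t\diff t-\int w_t\diff t\right\|\leq\int\|v_t-w_t\|\diff t.
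\end{equation}
In particular $\|a(\pi)\|\leq\int\|v\|\diff\pi(v)<1$. The maps $b_k(\pi)=\int P_kv\diff\pi(v)$ are measurable, bounded in norm by $1$ and converge to $a$, so $a$ is measurable. Also
\[
a(r\delta_v+(1-r)\delta_w)=\lim_k\bigl(rP_kv+(1-r)P_kw\bigr)=rv+(1-r)w,
\]
which includes the unit axiom. For $\rho\in GGA_\beta$, dominated convergence and \eqref{eqn:lip} give
\[
a(Ga(\rho))=\int a(\pi)\diff\rho(\pi)=\lim_k\int b_k(\pi)\diff\rho(\pi)=\lim_kb_k(\bar\rho)=a(\bar\rho).\qedhere
\]
\end{proof}

The idea of the next proof is that a given algebra has bounded Borel complexity. A non-constant affine map from $A_\beta$ would distinguish $e\equiv_\beta0$ from $e\equiv_\beta1$ within that bound, however complicated the map itself might be.

\begin{thm}
\label{thm:cogen}
Let $\approx$ be a Borel congruence on a standard algebra $Y$. There is a countable $\beta\geq1$ such that every measurable $h\from A_\beta\to Y$ satisfying
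\[
h(v\psub{r}w)\approx h(v)\psub{r}h(w)\qquad(v,w\in A_\beta,\ r\in I)
\]
takes all its values in a single class of $\approx$.
\end{thm}
\begin{proof}
We first choose $\beta$. Fix a Polish topology on $Y$ generating its $\sigma$-algebra, and numbers $r_n\in(0,1)$ increasing to $1$. The relations $\preceq$ and $\sim_r$ are analytic. By Lemma~\ref{lem:cancel}(iii) and Theorem~\ref{thm:sep}(ii), the set $\{(y_0,y_1)\such y_0\not\approx y_1\}$ is a union of Borel sets $W_n$ such that $y_0\sim_{r_n^2}y_1$ fails throughout $W_n$.

For $i=0,1$, let $X_n^i$ be the set of $(y_0,y_1,w,b',b'')\in W_n\times Y^3$ for which there exists $z\in Y$ with
\[
z\sim_{r_n}y_i,\qquad w\preceq z,\qquad z\psub{1/2}w\approx b'\psub{1/2}b''.
\]
These sets are analytic. If a point belonged to both $X_n^0$ and $X_n^1$, its two witnesses would be equivalent by Lemma~\ref{lem:cancel}(ii), giving $y_0\sim_{r_n^2}y_1$. So they are disjoint, and there is a Borel set $S_n\subseteq Y^5$ containing $X_n^1$ and disjoint from $X_n^0$. Choose a countable $\xi$ such that every $S_n$ is $\mathbf{\Sigma}^0_\xi$, and take $\beta$ from Lemma~\ref{lem:rank}.

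In $A_\beta$, with equality as the congruence, $v\preceq_r v'$ means that $(v'-rv)/(1-r)\in A_\beta$. Since $A_\beta$ is open, any two points satisfy $v\preceq v'$. For the same reason, given $v$ and $r$, we have $v\sim_r v'$ for all $v'$ sufficiently close to $v$. A map $h$ as in the statement preserves these relations.

We claim that $h(x)\approx h(0)$ whenever $x\in A_\beta\cap V_j$. If not, then $(h(0),h(x))\in W_n$ for some $n$. Choose $k>j$ so large that $v\sim_{r_n}0$ when $\|v\|\leq2^{-k}$, and $v\sim_{r_n}x$ when $\|v-x\|\leq2^{-k}$. Regard $x$ as an element of $V_{k-1}$, and define a Borel map
\[
H\from2^D\to Y,\qquad H(e)=h(x\otimes e).
\]
By \eqref{eqn:tensor}, we have $H(e)\sim_{r_n}h(0)$ if $e\equiv_\beta0$, and $H(e)\sim_{r_n}h(x)$ if $e\equiv_\beta1$. Take $u$, $e'$ and $e''$ from Lemma~\ref{lem:blocks}. For every $e$,
\[
H(u)\preceq H(e)\quad\text{and}\quad H(e)\psub{1/2}H(u)\approx H(e')\psub{1/2}H(e'').
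\]
So the continuous map
\[
e\mapsto\bigl(h(0),h(x),H(u),H(e'),H(e'')\bigr)
\]
sends $\{e\such e\equiv_\beta i\}$ into $X_n^i$ for $i=0,1$, with witness $z=H(e)$. The preimage of $S_n$ is then a $\mathbf{\Sigma}^0_\xi$ set of the kind excluded by the choice of $\beta$. This proves the claim.

Now let $v\in A_\beta$ and $r<1$. By density, $v\sim_r x$ for some $x\in A_\beta\cap\bigcup_jV_j$, so $h(v)\sim_r h(0)$. Lemma~\ref{lem:cancel}(iii) gives $h(v)\approx h(0)$.
\end{proof}

\begin{cor}
\label{cor:cogen}
\begin{enumerate}[(i)]
\item No countable bound can be placed on $\alpha$ in Theorem~\ref{thm:rep}.
\item Given countably many standard algebras, there is a $\beta$ such that every measurable affine map from $A_\beta$ to any of them is constant. Hence the category of standard algebras has no countable cogenerating family, and no codense subcategory with countably many objects.
\end{enumerate}
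\end{cor}
\begin{proof}
For (i), apply the theorem to the product of the cubes $I^{D_\alpha}$ with $\alpha$ below a given countable ordinal, and the product of the congruences $\equiv_\alpha$. For (ii), apply it to equality on the product of the given algebras, omitting any empty ones. The objects of a codense subcategory cogenerate, and maps into a cogenerating family separate points, since points are morphisms from the one-point algebra.
\end{proof}

In particular, the convex sets used in \cite{avery} determine the Giry monad, but neither they nor any countable enlargement by standard algebras can separate the points of all its standard algebras.

\section{Locally convex spaces and semilattices}
\label{sec:lcs}

In this final section we compare our description with the classical ones for convex spaces.

\begin{defn}
A real function $\phi$ on a standard algebra is \demph{barycentric} if it is bounded and universally measurable, and $\phi(a(\pi))=\int\phi\diff\pi$ for every probability measure $\pi$. A \demph{medial limit} is a positive linear functional on $\ell^\infty(\nat)$ that extends the limit and is barycentric on $I^\nat$.
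\end{defn}

Barycentric functions separate the points of $A$ exactly when $A$ injects into a Hausdorff locally convex space in such a way that each $a(\pi)$ becomes the weak integral of the injection against the completion of $\pi$. In one direction, use the functions as coordinates. In the other, compose with continuous functionals, noting that a function integrable against every probability measure is bounded.

Mokobodzki showed that medial limits exist under the continuum hypothesis \cite{meyer}. Larson \cite{larson} showed that their non-existence is consistent with ZFC, provided ZFC is consistent.

\begin{lem}
\label{lem:singular}
Let $\phi\from A_1\to\reals$ be bounded, affine and non-constant. There are $k\geq1$, $x\in A_1\cap V_{k-1}$ and $c\in\ell^1(\nat)$ such that
\[
\lambda(e)=\phi(x\otimes e)-\phi(0)-\sum_nc_ne_n\qquad(e\in I^\nat)
\]
extends to a bounded linear functional on $\ell^\infty(\nat)$ that vanishes on the null sequences and has $\lambda(1)\neq0$.
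\end{lem}
\begin{proof}
The function $\phi-\phi(0)$ extends to a non-zero bounded linear functional $\psi$ on $V$. Choose $j$ and $x\in A_1\cap V_j$ with $\psi(x)\neq0$, and then $k>j$ with $2^{-k}\|\psi\|<|\psi(x)|$. Regard $x$ as an element of $V_{k-1}$. By \eqref{eqn:tensor}, the functional $e\mapsto\psi(x\otimes e)$ has norm at most $2^{-k}\|\psi\|$ on the null sequences. It is therefore represented there by some $c$ with $\sum|c_n|<|\psi(x)|$, and $\lambda(1)=\psi(x)-\sum c_n\neq0$.
\end{proof}

Give $\reals\cup\{\infty\}$ the convex structure in which $\infty\psub{r}y=\infty$ for $r>0$.

\begin{prop}
\label{prop:trivial}
Every measurable affine map $\phi\from A_1\to\reals\cup\{\infty\}$ is constant.
\end{prop}
\begin{proof}
Any two points of $A_1$ satisfy $v\preceq v'$, so if $\phi$ takes the value $\infty$ it is constant. Otherwise $\phi-\phi(0)$ extends linearly to $V$. On each separable closed subspace the extension is Borel for the norm topology, and hence continuous (9.10 in \cite{kechris}). Every sequence lies in such a subspace, so $\phi$ is bounded.

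If $\phi$ is not constant, take $\lambda$ from Lemma~\ref{lem:singular}. It is Borel on $2^\nat$. By Lemma~\ref{lem:blocks}, $\lambda(e)=\lambda(e')+\lambda(e'')-\lambda(u)$ is continuous on $2^\nat$; this automatic continuity is due to Christensen \cite{christensen}. But $\lambda$ vanishes on the dense set of finitely supported sequences, contradicting $\lambda(1)\neq0$.
\end{proof}

\begin{thm}
\label{thm:medial}
The following are equivalent, and hence each is independent of ZFC.
\begin{enumerate}[(i)]
\item A medial limit exists.
\item Barycentric functions separate the points of every cancellative standard algebra.
\item There is a non-constant barycentric function on $A_1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $m$ be a medial limit; note that $m\leq\limsup$. We claim that for each $\alpha$ and $x\in\ell^\infty(D_\alpha)$ there is a linear functional $\psi\leq L_\alpha$, barycentric on $I^{D_\alpha}$, with $\psi(x)=L_\alpha(x)$. Any linear $\psi\leq L_\alpha$ maps the cube into $I$ and is constant on the classes of $\equiv_\alpha$.

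The claim is trivial for $\alpha=0$. For $\alpha>0$, choose such a functional $\psi_n$ for each restriction $x_n$, and $n_0<n_1<\cdots$ with $L_{\alpha_{n_j}}(x_{n_j})\to L_\alpha(x)$. Put
\[
\psi(y)=m\bigl((\psi_{n_j}(y_{n_j}))_{j\in\nat}\bigr).
\]
Then $\psi\leq L_\alpha$, with equality at $x$. Universally measurable maps are closed under composition, so $\psi$ is universally measurable on the cube. It is barycentric, since we may pass an integral first through the $\psi_{n_j}$ and then, using the push-forward measure on $I^\nat$, through $m$.

Now take $f$ from Theorem~\ref{thm:rep}. If $v\neq w$, then after exchanging them if necessary, $x=f(v)-f(w)$ has $L_\alpha(x)>0$. For the corresponding $\psi$, the function $\psi\circ f$ is barycentric and separates $v$ from $w$.

(ii)$\Rightarrow$(iii) is immediate from Proposition~\ref{prop:ball}.

(iii)$\Rightarrow$(i). A barycentric function is affine, so Lemma~\ref{lem:singular} applies. The map $e\mapsto x\otimes e$ is measurable and commutes with integrals, so $\lambda$ is barycentric on $I^\nat$. So too is $e\mapsto\lambda(\chi_Se)$ for each $S\subseteq\nat$.

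Changing sign if necessary, assume $\lambda(1)>0$. Regard $\lambda$ as a bounded finitely additive measure on $\nat$, with Jordan decomposition $\lambda^+-\lambda^-$. Then $\lambda^+$ vanishes on the null sequences, and $\lambda^+(1)=\sup_S\lambda(\chi_S)>0$. For $e\in I^\nat$,
\[
0\leq\lambda^+(e)-\lambda(\chi_Se)
=\lambda^+(\chi_{\nat\setminus S}\,e)+\lambda^-(\chi_Se)
\leq\lambda^+(1)-\lambda(\chi_S).
\]
Thus $\lambda^+$ is a uniform limit of barycentric functions on $I^\nat$, and $\lambda^+/\lambda^+(1)$ is a medial limit.
\end{proof}

Call an algebra \demph{combinatorial} if $x\psub{r}y$ is independent of $r\in(0,1)$. Convex spaces with this property are semilattices \cite{fritz}. In this case the classical description carries over without difficulty.

\begin{prop}
The combinatorial standard algebras are exactly the partially ordered standard Borel spaces $Y$ in which every sequence has a supremum and $\sup\from Y^\nat\to Y$ is measurable. The barycentre of $\pi$ is the least $c$ such that $y\leq c$ for $\pi$-almost every $y$.
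\end{prop}
\begin{proof}
Suppose we are given such an order; it is Borel, since binary suprema are. The Hewitt--Savage law \cite{hewittSavage} says that events invariant under finite permutations have $\pi^\nat$-measure $0$ or $1$. So $\sup$ is $\pi^\nat$-almost surely equal to a constant $a(\pi)$, and this is the least almost sure upper bound for $\pi$. The map $a$ is measurable, because $a(\pi)\in B$ if and only if $\pi^\nat(\sup^{-1}B)=1$. Both $a(\bar\rho)\leq c$ and $a(Ga(\rho))\leq c$ say that $a(\pi)\leq c$ for $\rho$-almost every $\pi$, so the second axiom holds. The first is clear, and $x\psub{r}y=x\vee y$ for $0<r<1$.

Conversely, in a combinatorial algebra $x\vee y=x\psub{1/2}y$ is a semilattice operation. Define a measurable map by
\[
s(y_0,y_1,\ldots)=a\Bigl(\sum_n2^{-n-1}\delta_{y_n}\Bigr).
\]
For each $n$ its value has the form $y_n\psub{r}c$ with $0<r<1$, so it lies above $y_n$. If all $y_n\leq c$, then $s((y_n)_n)\vee c=s((y_n\vee c)_n)=c$. Hence $s=\sup$. Finally,
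\[
\pi=\int\sum_n2^{-n-1}\delta_{y_n}\diff\pi^\nat,
\]
so by the second axiom $a(\pi)$ is the barycentre of the law of $s$. That law is the point mass at the least almost sure upper bound for $\pi$, by the first part.
\end{proof}

\end{document}
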